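\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cU}{\mathcal U}
\newcommand{\rL}{\mathrm L}

\begin{document}

\title[Bimodules of existentially closed II$_1$ factors]
{A short proof of the Ioana--Tan theorem on bimodules of existentially closed II$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ioana and Tan showed that the trivial bimodule of a separable existentially closed II$_1$ factor $M$ weakly contains all $M$-bimodules, and that this amounts to approximating all normal completely positive maps on $M$ by maps $x\mapsto\sum_{i=1}^ka_i^*xa_i$. We give a short proof of the full statement of their theorem from textbook facts. The tracial extension of $M$ that the proof requires is obtained from Kraus operators on $\rL^2(M)^{\oplus\infty}$, without Connes tensor products or Fock spaces. The approximation of completely positive maps takes one convexity argument and one truncation.
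\end{abstract}

\maketitle

\section{Introduction and statement of main results}

The purpose of this paper is to simplify the proof of the main theorem of \cite{IT23}, which concerns bimodules of existentially closed II$_1$ factors. The study of these factors goes back to \cite{GHS12,FGHS13}, where it is proved that they are McDuff and that their automorphisms are approximately inner. We use the same definition as \cite{IT23}.

\begin{definition}\label{ecdef}
A separable II$_1$ factor $M$ is {\it existentially closed} if, for every separable II$_1$ factor $N\supset M$, there is a free ultrafilter $\cU$ on $\mathbb N$ such that the diagonal embedding $M\to M^{\cU}$ extends to a $*$-homomorphism $\pi:N\to M^{\cU}$.
\end{definition}

Let $\mathcal P_M$ consist of the maps $x\mapsto\sum_{i=1}^ka_i^*xa_i$, where $k\in\mathbb N$ and $a_1,\dots,a_k\in M$. Let $\mathcal S_M\subset\mathcal P_M$ be the subset obtained by requiring $\sum_ia_i^*a_i\leq1$ and $\sum_ia_ia_i^*\leq1$.

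\begin{main}[Ioana and Tan, {\cite[Theorem A]{IT23}}]\label{ec}
For any separable II$_1$ factor $M$, the conditions below satisfy $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Leftrightarrow(5)$.
\begin{enumerate}
\item $M$ is existentially closed.
\item Each $M$-bimodule $\cH$ embeds into $\rL^2(M^{\cU})$ for an ultrafilter $\cU$ on some set, which can be taken to be $\mathbb N$ when $\cH$ is separable.
\item The closure of $\rL^2(M)$ in the Fell topology contains all $M$-bimodules.
\item $\rL^2(M)$ weakly contains all $M$-bimodules.
\item Each normal completely positive map $\Phi:M\to M$ is the pointwise $\|\cdot\|_2$-limit of a sequence in $\mathcal P_M$. The sequence can be chosen in $\mathcal S_M$ when $\Phi$ is subunital and subtracial.
\end{enumerate}
\end{main}

The substantial implications are $(1)\Rightarrow(2)$ and $(4)\Rightarrow(5)$. As in \cite{IT23}, the first is proved by placing a given bimodule inside a tracial extension of $M$.

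\begin{main}\label{extension}
Let $(M,\tau)$ be a separable tracial von Neumann algebra and $\cH$ a separable $M$-bimodule. There are a separable II$_1$ factor $N\supset M$ and an $M$-bimodular isometry $c:\cH\to\rL^2(N)$. Moreover, $c(\xi)\in N$ and $\|c(\xi)\|\leq2\|\xi\|_{\rm b}$, for every bounded vector $\xi\in\cH$.
\end{main}

The norm $\|\cdot\|_{\rm b}$ is defined in Section \ref{prelim}. Apart from the routine passage to a factor, Theorem \ref{extension} is due to Shlyakhtenko \cite{Sh99}. Ioana and Tan quote his construction of $M$-valued semicircular systems in the form given by Krogager and Vaes \cite[Section 3]{KV16}. There one builds a Fock space out of the Connes tensor powers of a symmetric bimodule. The vacuum state is then shown to be a faithful trace by means of Wick products, right creation operators and an anti-unitary which reverses tensors.

Our proof of Theorem \ref{extension} uses none of these objects. A bounded vector of $\cH$ defines an operator $\rL^2(M)^{\oplus\infty}\to\cH^{\oplus\infty}$. If we forget the right action of $M$, the target embeds back into the source. So these operators act on a single space and can be multiplied, and there is no need to form tensor powers. The trace property follows from matching one pair of brackets, and faithfulness comes with the GNS construction.

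For $(4)\Rightarrow(5)$, the argument of \cite[Lemmas 2.5 and 2.8]{IT23} takes convex combinations in $M_*$, truncates, takes convex combinations again in $\rL^2(M)$, and uses a further truncation to reduce general maps to subtracial ones. We work in $\rL^1(M)$ until the last line. One convexity argument and one truncation then give the required sequence for all normal completely positive maps.

\begin{remark}
The contribution of this paper is the shorter route, and its ingredients have precedents. The formula for $c(\xi)$ is that of \cite{Sh99,KV16}, and the tracial algebra it generates is a copy of Shlyakhtenko's, although we do not use this. Implementing a completely positive map on a multiple of a fixed representation goes back to Kraus \cite{Kr71}. The relations \eqref{relations} are those satisfied by Pimsner's creation operators \cite{Pi97}, and computing moments from such relations is standard in free probability, see \cite{Sh98,Sp98}. Our bracket argument is a special case of the rotation of non-crossing partitions, which gives a general criterion for traciality in \cite[Proposition 3.2]{Dy15}. For convexity and truncation arguments in connection with weak containment, see \cite{AH90} and \cite[Lemma 13.3.11]{AP18}. The function we truncate with appears, for another purpose, in \cite[Lemma 3.2]{IT23}. Finally, Marrakchi \cite{Ma23} proved that (2), (3) and (4) are equivalent for factors with property Gamma. None of these results is assumed below.
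\end{remark}

\subsection*{Organization of the paper}
Section \ref{prelim} lists the standard facts we need and proves the approximation lemma. Section \ref{kraus} constructs the trace. Theorems \ref{extension} and \ref{ec} are deduced in Section \ref{proofs}.

\section{Preliminaries}\label{prelim}

The facts stated without proof in this section can be found in \cite{AP18}.

\subsection{Tracial von Neumann algebras}
A tracial von Neumann algebra $(M,\tau)$ comes with a faithful normal tracial state, and inclusions are unital and trace preserving. We call $M$ separable if $\rL^2(M)$ is. Inner products are linear in the first variable, and $\cH^{\oplus\infty}=\cH\otimes\ell^2(\mathbb N)$. If $\cU$ is an ultrafilter on a set $I$, each element $a$ of the tracial ultrapower $M^{\cU}$ has a representative $(a_i)_{i\in I}$ with $\|a_i\|\leq\|a\|$. For $a=(a_i),b=(b_i)\in M^{\cU}$ and $x,y\in M$, we have
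\begin{equation}\label{ultra}
\langle xay,b\rangle=\lim_{i\to\cU}\langle xa_iy,b_i\rangle.
\end{equation}

Every normal positive functional on $M$ is a vector functional on $\rL^2(M)$. Decomposing into cyclic modules, one obtains the familiar fact that {\it every separable normal left $M$-module embeds into $\rL^2(M)^{\oplus\infty}$.}

\subsection{Bimodules}
By an $M$-bimodule we mean a Hilbert space $\cH$ with commuting normal left and right actions of $M$. We write $\pi_{\cH}$ for the resulting representation of $M\otimes_{\rm alg}M^{\rm op}$, and $\cH\subset\cK$ when an $M$-bimodular isometry $\cH\to\cK$ exists. The bimodule $\cH$ lies in the closure of $\cK$ in the {\it Fell topology} if, for all finite $F\subset M$, $S\subset\cH$ and all $\varepsilon>0$, there is a map $\theta:S\to\cK$ such that
\begin{equation}\label{fell}
|\langle x\theta(\xi)y,\theta(\eta)\rangle-\langle x\xi y,\eta\rangle|<\varepsilon,\quad\text{for all $x,y\in F$ and $\xi,\eta\in S$.}
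\end{equation}
It is {\it weakly contained} in $\cK$ if it lies in the closure of $\cK^{\oplus\infty}$. This is the same as requiring $\|\pi_{\cH}(X)\|\leq\|\pi_{\cK}(X)\|$ for all $X\in M\otimes_{\rm alg}M^{\rm op}$.

For $\xi\in\cH$, let $\|\xi\|_{\rm b}$ be the supremum of $\max(\|x\xi\|,\|\xi x\|)$ over $x\in M$ with $\|x\|_2\leq1$. We call $\xi$ {\it bounded} if $\|\xi\|_{\rm b}<\infty$. The bounded vectors form a dense subspace $\cH^0$, invariant under both actions. For $\xi\in\cH^0$, the map $y\mapsto\xi y$ extends to an operator $T_\xi:\rL^2(M)\to\cH$ of norm at most $\|\xi\|_{\rm b}$. It intertwines the right actions, and the commutant of the right action on $\rL^2(M)$ is $M$. Hence, for $\xi,\eta\in\cH^0$ and $x,y\in M$,
\begin{equation}\label{T}
T_{x\xi y}=xT_\xi y,\qquad T_\eta^*xT_\xi\in M,\qquad\tau(T_\eta^*xT_\xi y)=\langle x\xi y,\eta\rangle.
\end{equation}

\subsection{Completely positive maps}
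A completely positive map $\Phi:M\to M$ is {\it subunital} if $\Phi(1)\leq1$, and {\it subtracial} if $\tau\circ\Phi\leq\tau$. Each $\xi\in\cH^0$ gives a normal completely positive map $\Phi_\xi(x)=T_\xi^*xT_\xi$. In the other direction, for each normal completely positive map $\Phi:M\to M$ there are an $M$-bimodule $\cH_\Phi$ and a cyclic vector $\xi\in\cH_\Phi$ such that $\tau(\Phi(x)y)=\langle x\xi y,\xi\rangle$, for all $x,y\in M$.

Let $D\subset\rL^2(M)^{\oplus\infty}$ be the dense subspace of finitely supported sequences with entries in $M$. For $a=(a_i)\in D$ we have $\Phi_a(x)=\sum_ia_i^*xa_i$, so $\mathcal P_M=\{\Phi_a\mid a\in D\}$. We also put $h_a=\sum_ia_ia_i^*$, so that $\tau(h_ax)=\langle xa,a\rangle$.

\begin{lemma}\label{approx}
Let $(M,\tau)$ be a separable tracial von Neumann algebra and $\Phi:M\to M$ a normal completely positive map such that $\cH_\Phi$ is weakly contained in $\rL^2(M)$. Then $\Phi$ is the pointwise $\|\cdot\|_2$-limit of a sequence in $\mathcal P_M$, which can be chosen in $\mathcal S_M$ when $\Phi$ is subunital and subtracial.
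\end{lemma}

\begin{proof}
Rescaling if necessary, assume that $\Phi(1)\leq1$. Let $\xi\in\cH_\Phi$ be as above and let $h\in\rL^1(M)_+$ be the density of $\tau\circ\Phi$. Choose $x_1,x_2,\ldots\in M$ such that $\{x_k\xi\}_k$ is dense in $M\xi$.

We first approximate in $\|\cdot\|_1$. By hypothesis, there is a net of vectors $a\in D$ with $\langle xay,a\rangle\to\langle x\xi y,\xi\rangle$, for all $x,y\in M$. Thus $\Phi_a(x)\to\Phi(x)$ and $h_a\to h$ weakly in $\rL^1(M)$. The pairs $(\Phi_a,h_a)$, $a\in D$, form a convex set, as one sees by rescaling and concatenating sequences. So the Hahn--Banach theorem in $\rL^1(M)^{n+1}$ gives $a^n\in D$ with
\[
\|h_{a^n}-h\|_1+\sum_{k=1}^n\|\Phi_{a^n}(x_k)-\Phi(x_k)\|_1<\frac1n.
\]
In particular, $\|za^n\|^2=\tau(h_{a^n}z^*z)\to\|z\xi\|^2$, for all $z\in M$. By duality, $\|\Phi_a(z)\|_1\leq\|za\|\|a\|$ and $\|\Phi(z)\|_1\leq\|z\xi\|\|\xi\|$. Taking $z=x-x_k$, we get
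\begin{equation}\label{L1}
\limsup_n\|\Phi_{a^n}(x)-\Phi(x)\|_1\leq2\|\xi\|\inf_k\|(x-x_k)\xi\|=0,\quad\text{for all $x\in M$.}
\end{equation}

We now truncate. For $t\geq0$, let $f(t)=\max(1,t)^{-1/2}$. Then $tf(t)^2\leq1$ and $t(1-f(t))^2\leq(t-1)_+$. If $g,g'\in M_+$, $g'\leq1$ and $p=1_{(1,\infty)}(g)$, it follows that
\begin{equation}\label{cut}
\tau\big(g(1-f(g))^2\big)\leq\tau(p(g-1))\leq\tau(p(g-g'))\leq\|g-g'\|_1.
\end{equation}
Put $r_n=f(\Phi_{a^n}(1))$. Put $l_n=f(h_{a^n})$ if $\Phi$ is subtracial, that is, if $h\leq1$, and $l_n=1$ otherwise. By \eqref{cut},
\[
\|a^n-a^nr_n\|^2\leq\|\Phi_{a^n}(1)-\Phi(1)\|_1\to0,\qquad\|a^n-l_na^n\|^2\leq\|h_{a^n}-h\|_1\to0.
\]
As $l_n$ and $r_n$ are contractions, $b^n=l_na^nr_n\in D$ satisfies $\|b^n-a^n\|\to0$. Since $\|\Phi_b(x)-\Phi_a(x)\|_1\leq\|x\|\|b-a\|(\|a\|+\|b\|)$ for $a,b\in D$, we deduce from \eqref{L1} that $\|\Phi_{b^n}(x)-\Phi(x)\|_1\to0$. Moreover, $\Phi_{b^n}(1)\leq r_n\Phi_{a^n}(1)r_n\leq1$. Hence $\Phi_{b^n}$ and $\Phi$ are contractive, and
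\[
\|\Phi_{b^n}(x)-\Phi(x)\|_2^2\leq2\|x\|\,\|\Phi_{b^n}(x)-\Phi(x)\|_1\to0,\quad\text{for all $x\in M$.}
\]
If $\Phi$ is subtracial, then also $h_{b^n}\leq l_nh_{a^n}l_n\leq1$, so $\Phi_{b^n}\in\mathcal S_M$.
\end{proof}

\section{Kraus operators and traces}\label{kraus}

Let $(M,\tau)$ be a separable tracial von Neumann algebra. Let $\cH$ be a separable $M$-bimodule with an anti-unitary involution $J$ such that $J(x\xi y)=y^*(J\xi)x^*$. Note that $\|J\xi\|_{\rm b}=\|\xi\|_{\rm b}$. We let $M$ act on $\cK=\rL^2(M)^{\oplus\infty}$ from the left and choose any isometry of {\it left} $M$-modules
\[
W:\rL^2(M)\oplus\cH^{\oplus\infty}\to\cK.
\]
Define $\Omega\in\cK$ and $V_\xi\in\mathbb B(\cK)$, for $\xi\in\cH^0$, by
\[
\Omega=W(1\oplus0),\qquad V_\xi\zeta=W(0\oplus T_\xi^{\oplus\infty}\zeta).
\]
The state $\varphi=\langle\,\cdot\,\Omega,\Omega\rangle$ on $\mathbb B(\cK)$ restricts to $\tau$ on $M$. By \eqref{T} and the orthogonality of the two summands, for all $\xi,\eta\in\cH^0$ and $x,y\in M$ we have $V_{x\xi y}=xV_\xi y$ and
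\begin{equation}\label{relations}
V_\eta^*xV_\xi\in M,\qquad\tau(V_\eta^*xV_\xi y)=\langle x\xi y,\eta\rangle,\qquad V_\eta^*x\Omega=0.
\end{equation}
In particular $V_\xi^*xV_\xi=\Phi_\xi(x)$, that is, $V_\xi$ is a Kraus operator for $\Phi_\xi$. Set
\[
c(\xi)=V_\xi+V_{J\xi}^*.
\]
The map $c:\cH^0\to\mathbb B(\cK)$ is linear and $M$-bimodular, and
\begin{equation}\label{c}
c(\xi)^*=c(J\xi),\qquad\|c(\xi)\|\leq2\|\xi\|_{\rm b},\qquad\|c(\xi)\Omega\|^2=\tau(V_\xi^*V_\xi)=\|\xi\|^2.
\end{equation}

\begin{lemma}\label{trace}
The state $\varphi$ is tracial on the $*$-algebra $A$ generated by $M$ and $c(\cH^0)$.
\end{lemma}

\begin{proof}
By a {\it word} we mean an expression $x_0Z_1x_1\cdots Z_nx_n$, where $n\geq0$, $x_i\in M$, and each $Z_i$ has the form $V_\eta^*$ or $V_\eta$. Read $V_\eta^*$ as an opening bracket and $V_\eta$ as a closing bracket, and call the word {\it balanced} if its brackets are correctly matched. Words with $n=0$ are balanced.

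By \eqref{relations}, a segment $V_\eta^*xV_\xi$ can be replaced by an element of $M$. Repeating this reduces a balanced word to an element of $M$. It reduces any other word to one which begins with some $xV_\eta$ or ends with some $V_\eta^*x$, and $\varphi$ vanishes on such words by \eqref{relations}. In both cases $\varphi(xw)=\varphi(wx)$ for $x\in M$. By linearity, this holds for all $w\in A$.

It remains to show that $\varphi(c(\xi)w)=\varphi(wc(\xi))$, for $\xi\in\cH^0$ and
\[
w=x_0c(\xi_1)x_1\cdots c(\xi_n)x_n.
\]
For $1\leq i\leq n$, expand the part of $w$ to the left of $c(\xi_i)$ into words, and let $a_i\in M$ be the sum of the balanced ones. Define $b_i\in M$ in the same way from the part to the right of $c(\xi_i)$.

In a balanced word from the expansion of $c(\xi)w$, the first bracket is $V_{J\xi}^*$. It is matched with $V_{\xi_i}$ for a unique $i$, and the pieces on either side of $V_{\xi_i}$ range independently over the terms of $a_i$ and $b_i$. Therefore
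\[
\varphi(c(\xi)w)=\sum_{i=1}^n\tau(V_{J\xi}^*a_iV_{\xi_i}b_i)=\sum_{i=1}^n\langle a_i\xi_ib_i,J\xi\rangle.
\]
Sorting the balanced words of $wc(\xi)$ by the partner of the last bracket gives
\[
\varphi(wc(\xi))=\sum_{i=1}^n\tau(a_iV_{J\xi_i}^*b_iV_\xi)=\sum_{i=1}^n\langle b_i\xi a_i,J\xi_i\rangle.
\]
The sums agree, because $\langle b_i\xi a_i,J\xi_i\rangle=\langle\xi_i,a_i^*(J\xi)b_i^*\rangle=\langle a_i\xi_ib_i,J\xi\rangle$.
\end{proof}

\section{Proofs of main results}\label{proofs}

\subsection{Proof of Theorem \ref{extension}}
Give the conjugate Hilbert space $\overline{\cH}$ the actions $x\overline\xi y=\overline{y^*\xi x^*}$. After replacing $\cH$ by $\cH\oplus\overline{\cH}$, with $J(\xi\oplus\overline\eta)=\eta\oplus\overline\xi$, we are in the setting of Section \ref{kraus}.

Let $P$ be the von Neumann algebra generated by $A$ on the separable space $\overline{A\Omega}$. By Lemma \ref{trace}, $\Omega$ is a cyclic trace vector for $P$, and hence is separating. Thus $(P,\varphi)$ is a separable tracial von Neumann algebra. It contains $M$, since $M$ acts normally on $\overline{A\Omega}$ and $\varphi_{|M}=\tau$. By \eqref{c}, the map $c:\cH^0\to P$ satisfies the stated norm bound and extends to an $M$-bimodular isometry $\cH\to\rL^2(P)$.

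Finally, $P$ is contained in the Bernoulli crossed product $N=P^{\overline\otimes\mathbb F_2}\rtimes\mathbb F_2$, which is a separable II$_1$ factor. Indeed, its center lies in $P^{\overline\otimes\mathbb F_2}$ because $\mathbb F_2$ is icc, and is then trivial because the Bernoulli action is ergodic. \hfill$\square$

\subsection{Proof of Theorem \ref{ec}}
$(1)\Rightarrow(2)$ Suppose first that $\cH$ is separable. Take $N$ and $c$ from Theorem \ref{extension}, and $\pi:N\to M^{\cU}$ from Definition \ref{ecdef}. As $N$ has a unique tracial state, $\pi$ preserves the trace. So $\pi\circ c$ extends from $\cH^0$ to an $M$-bimodular isometry $\cH\to\rL^2(M^{\cU})$, where $\cU$ is an ultrafilter on $\mathbb N$.

For general $\cH$, let $I$ be the set of triples $i=(F,S,n)$, with $F\subset M$ and $S\subset\cH^0$ finite and $n\geq1$, directed coordinatewise. Given $i\in I$, apply the previous paragraph to the separable bimodule generated by $S$. Lift each $\pi(c(\xi))$, $\xi\in S$, to a sequence bounded by $2\|\xi\|_{\rm b}$. By \eqref{ultra}, a suitable coordinate gives a map $\theta_i:S\to M$ which satisfies \eqref{fell} with $\varepsilon=1/n$, and $\|\theta_i(\xi)\|\leq2\|\xi\|_{\rm b}$. Put $\theta_i(\xi)=0$ for $\xi\in\cH^0\setminus S$.

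Let $\mathcal V$ be an ultrafilter on $I$ containing all the sets $\{i\mid i\geq i_0\}$. The elements $\theta(\xi)=(\theta_i(\xi))_i\in M^{\mathcal V}$ satisfy $\langle x\theta(\xi)y,\theta(\eta)\rangle=\langle x\xi y,\eta\rangle$, for all $x,y\in M$ and $\xi,\eta\in\cH^0$. Hence $\sum_kx_k\xi_ky_k\mapsto\sum_kx_k\theta(\xi_k)y_k$ is well defined and extends to an $M$-bimodular isometry $\cH\to\rL^2(M^{\mathcal V})$.

\smallskip
$(2)\Rightarrow(3)$ Let $\cH\subset\rL^2(M^{\cU})$ and fix $F,S,\varepsilon$. Since $M^{\cU}$ is dense in $\rL^2(M^{\cU})$, some map $\theta:S\to M^{\cU}$ satisfies \eqref{fell}. By \eqref{ultra}, so does one of its coordinates $S\to M$.

\smallskip
$(3)\Rightarrow(4)$ This holds because $\rL^2(M)\subset\rL^2(M)^{\oplus\infty}$.

\smallskip
$(4)\Rightarrow(5)$ Apply Lemma \ref{approx}.

\smallskip
$(5)\Rightarrow(4)$ Let $\cH$ be an $M$-bimodule, $\xi\in\cH^0$ and $\cK=\rL^2(M)^{\oplus\infty}$. Applying (5) to $\Phi_\xi$ gives $a^n\in D\subset\cK$ such that $\langle xa^ny,a^n\rangle\to\langle x\xi y,\xi\rangle$, for all $x,y\in M$. In particular, $\|a^n\|\to\|\xi\|$. For $X\in M\otimes_{\rm alg}M^{\rm op}$, expanding $X^*X$ into elementary tensors yields
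\[
\|\pi_{\cH}(X)\xi\|=\lim_n\|\pi_{\cK}(X)a^n\|\leq\|\pi_{\rL^2(M)}(X)\|\,\|\xi\|.
\]
As $\cH^0$ is dense, $\|\pi_{\cH}(X)\|\leq\|\pi_{\rL^2(M)}(X)\|$. Thus $\cH$ is weakly contained in $\rL^2(M)$. \hfill$\square$

\end{document}
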